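\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pGN}{p_{\mathrm{GN}}}
\newcommand{\HL}{$(\mathrm{H}_\Lambda)$}

\begin{document}
\begin{frontmatter}

\title{Fujita-type dichotomy for the semilinear damped wave equation on Riemannian and sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the equation $u_{tt}-\Delta u+u_t=|u|^p$ on a complete Riemannian or sub-Riemannian manifold has global small data solutions for the same powers as the semilinear heat equation. We prove that it does, for every power in the energy range, under uniform local assumptions and a weak Harnack inequality at large distances. In particular, on manifolds with nonnegative Ricci curvature and on Lie groups of polynomial growth, the criterion is $\int_1^\infty \Vol(r)^{1-p}r\dd r<\infty$. The proof uses energy estimates with exponential weights built from the heat kernel.

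The blow-up half of this equivalence holds on every complete manifold, but the existence half does not. We construct a surface with bounded curvature and non-collapsed unit balls on which the two equations have different critical exponents. On this surface, global existence is restored by increasing the damping coefficient.
\end{abstract}

\end{frontmatter}

\section{Introduction}

We are concerned with global existence and blow-up for the Cauchy problem
\begin{align}\label{DW}
\begin{cases}
u_{tt}-\Delta u+u_t=|u|^p, & t>0,\ x\in M,\\
u(0,x)=u_0(x), & x\in M,\\
u_t(0,x)=u_1(x), & x\in M.
\end{cases}
\end{align}
Here $p>1$, $M$ is a complete Riemannian or sub-Riemannian manifold, and $\Delta$ is its Laplacian or sub-Laplacian (see Subsection \ref{Sub setting}). We compare \eqref{DW} with the semilinear heat equation
\begin{align}\label{heat}
v_t-\Delta v=v^p,\qquad v>0 .
\end{align}

For $M=\mathbb{R}^n$, both problems have the critical exponent $1+2/n$. This goes back to Fujita \cite{Fuj} for \eqref{heat} and to Todorova-Yordanov \cite{TY} for \eqref{DW}; see \cite{Zha01} for the critical power and \cite{IT} for data without compact support. The existence proofs combine the linear estimates of Matsumura \cite{Mat} with an energy carrying an exponential weight $\e^{2\psi}$. Georgiev and Palmieri \cite{GP} extended this method to the Heisenberg group, where they found the exponent $1+2/\mathcal{Q}$, with $\mathcal{Q}$ the homogeneous dimension. Their key step is the choice of an explicit $\psi$ adapted to the geometry. It satisfies $|\nabla\psi|^2+\psi_t\le0$, which controls the weighted energy, and a lower bound for $\Delta\psi$, which yields weighted Gagliardo-Nirenberg inequalities.

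Later works treat other classes of data and operators on the Heisenberg group and on graded groups \cite{DKMR,PC}. Ikeda-Taniguchi-Wakasugi \cite{ITW} proved small data global existence on measure spaces, for a range of powers, assuming a uniform polynomial decay estimate for the heat semigroup. These results rely on dilations or on such a uniform estimate. By contrast, \eqref{heat} has been studied on general manifolds \cite{Zha99,GSXX,RY}, and the linear diffusion phenomenon holds in any Hilbert space \cite{RTY,Sob}. This raises the question whether \eqref{DW} and \eqref{heat} always share their critical exponent. To our knowledge, it has been open even for manifolds with nonnegative Ricci curvature.

We show that the answer is positive for a large class of manifolds, and negative in general. In the positive case we obtain more than equality of the exponents: for each power in the energy range, including the critical one, \eqref{DW} has global small data solutions exactly when \eqref{heat} has a global positive solution. As in \cite{GP}, existence follows from an exponentially weighted energy estimate. Since no explicit weight is available, we construct one from the heat kernel and replace the pointwise conditions on $\psi$ by a Hardy inequality.

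Several other ideas are borrowed. Supersolutions were used as weights for damped waves in \cite{SW}, and quotients of backward and forward solutions appear in the relative entropy method \cite{MMP}. Lemma \ref{Lem Hardy} is the supersolution construction of \cite{DFP}. Lemma \ref{Lem criterion} adapts \cite{BC,GV}, and Lemma \ref{Lem expansion} is a form of the expansion in \cite{Sob}. Pointwise interpolation of time derivatives of the heat kernel is in the spirit of \cite{Dav}. The test function in Section \ref{Sec blowup} comes from a damped version of the transmutation formula \cite{Kan}, and the lower bound in Section \ref{Sec example} follows the method of \cite{YZ}.

\subsection{The geometric setting}\label{Sub setting}

Let $M$ be a connected non-compact manifold without boundary, and let $\mu$ be a measure with smooth positive density. Given smooth vector fields $X_1,\dots,X_k$ satisfying H\"ormander's condition, we set
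\[
\nabla f\doteq(X_1f,\dots,X_kf),\qquad L\doteq-\Delta\doteq\sum_{j=1}^kX_j^*X_j .
\]
We always assume that the Carnot-Carath\'eodory distance $d$ is complete. Every complete non-compact Riemannian manifold can be described in this way. We fix $o\in M$, write $|B(x,r)|\doteq\mu(B(x,r))$, and put $\Vol(r)\doteq|B(o,r)|$.

We use the following standard facts \cite{Str,GN,Sik}. Balls are relatively compact and minimizing geodesics exist. The space $\mathcal{C}_0^\infty(M)$ is dense in $H^1\doteq\{f\in L^2:\nabla f\in L^2\}$ and is a core for the self-adjoint operator $L$. A $\kappa$-Lipschitz function satisfies $|\nabla f|\le\kappa$ a.e., and waves propagate with speed at most one. The semigroup $P_t\doteq\e^{-tL}$ has a smooth, positive, symmetric kernel $h_t(x,y)$, and $P_t1\le1$.

For the existence theorem we need three assumptions. In the first two, $r_0>0$ is arbitrary and $C$ may depend on $r_0$, but not on $x$.
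\begin{itemize}
\item[(A1)] There is $\nu>2$ such that $|B(x,r)|\le C(r/s)^\nu|B(x,s)|$ for $0<s\le r\le r_0$.
\item[(A2)] $\inf_{c\in\mathbb{R}}\int_{B(x,r)}|f-c|^2\dd\mu\le Cr^2\int_{B(x,r)}|\nabla f|^2\dd\mu$ for smooth $f$ and $0<r\le r_0$.
\item[(A3)] There are $c>0$ and $n_0\ge0$ such that $|B(x,1)|\ge c\,(1+d(o,x))^{-n_0}$.
\end{itemize}
On an $n$-dimensional Riemannian manifold with Ricci curvature bounded below, (A1) and (A2) hold with $\nu=n$ if $n\ge3$, and with any $\nu>2$ if $n\le2$.

Put $\omega(x)\doteq|B(x,1)|^{-1/2}$. Assumptions (A1) and (A2) imply the local parabolic Harnack and Sobolev inequalities \cite{Stu,SC}. We use them in the following form, where $d(x,y)\le2$:
\begin{gather}
h_1(x,x)\lesssim\omega(x)^2,\qquad h_t(x,y)\gtrsim\omega(x)^2\quad(1\le t\le2),\label{diag}\\
h_t(x,\cdot)\lesssim h_{t+1}(y,\cdot)\quad(t\ge1),\label{Harnack}\\
\Big(\omega(x)^2\int_{B(x,1)}|f|^q\dd\mu\Big)^{1/q}\lesssim\omega(x)\Big(\int_{B(x,2)}\big(|f|^2+|\nabla f|^2\big)\dd\mu\Big)^{1/2}\quad\Big(2\le q\le\frac{2\nu}{\nu-2}\Big).\label{Sobolev}
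\end{gather}
Inequality \eqref{Harnack} also holds for $t\ge t_0>0$, with a constant depending on $t_0$.

The last assumption concerns large distances. Let $\Lambda>0$.
\begin{itemize}
\item[\HL] There is $A\ge1$ such that for all $x,y\in M$ one can find $s\in[0,A(1+d(x,y))]$ with
\[
h_t(x,\cdot)\le A\,\e^{\Lambda d(x,y)}h_{t+s}(y,\cdot)\qquad\text{for all }t\ge1 .
\]
\end{itemize}
Iterating \eqref{Harnack} along a geodesic gives \HL{} for some $\Lambda$. Thus only the size of $\Lambda$ is a restriction.

\subsection{Notations}

The symbols $\lesssim$ and $\approx$ denote inequalities up to constants that are independent of the space and time variables. We write $p'=p/(p-1)$, $\pGN(\nu)\doteq\nu/(\nu-2)$, and $\|\cdot\|$ for the norm of $L^2(M)$. For $R>0$, let $\mathcal{K}_R\doteq\{(t,x):t\ge0,\ d(o,x)\le t+R\}$. We measure functions by their local averages
\[
[g]_q(x)\doteq\Big(\frac{1}{|B(x,1)|}\int_{B(x,1)}|g|^q\dd\mu\Big)^{1/q}.
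\]
By (A1), $\omega(x)\approx\omega(y)$ for $d(x,y)\le2$. Hence Fubini's theorem gives, for $\phi\ge0$,
\begin{align}\label{average}
\int_M\phi\,|g|^q\dd\mu\lesssim\int_M\Big(\sup_{B(y,1)}\phi\Big)[g]_q(y)^q\dd\mu(y).
\end{align}
Taking $q=1$ and $\phi=h_\tau(x,\cdot)$, and using \eqref{Harnack}, we find
\begin{align}\label{heat average}
P_\tau|g|\lesssim P_{\tau+1}[g]_2\qquad(\tau\ge1).
\end{align}

\section{Main results}

We say that \eqref{heat} is \emph{globally solvable} if there are a nonnegative $f\in\mathcal{C}_0^\infty(M)\setminus\{0\}$ and a measurable $v\ge0$, finite a.e., such that
\begin{align}\label{super}
v(t)\ge P_tf+\int_0^tP_{t-s}v(s)^p\dd s\qquad\text{a.e. in }(0,\infty)\times M .
\end{align}
By monotone iteration, this is equivalent to the existence of a global positive mild solution.

\begin{theorem}\label{Thm existence}
Assume (A1)--(A3) and $1<p\le\pGN(\nu)$. Assume also \HL{} with
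\[
\Lambda=\Lambda_0\doteq\frac{p-1}{256\,p\,(1+n_0)} .
\]
Suppose that \eqref{heat} is globally solvable. Then for every $R>0$ there is $\varepsilon_0>0$ with the following property. If $(u_0,u_1)\in H^1\times L^2$ is supported in $B(o,R)$ and $\varepsilon\doteq\|u_0\|_{H^1}+\|u_1\|\le\varepsilon_0$, then \eqref{DW} has a unique solution $u\in\mathcal{C}([0,\infty),H^1)\cap\mathcal{C}^1([0,\infty),L^2)$ supported in $\mathcal{K}_R$. Moreover,
\[
\sup_{x\in M}\,[u(t)]_{2p}(x)\lesssim\varepsilon\,(1+t)^{-\frac1{p-1}}\qquad(t\ge0).
\]
\end{theorem}

The converse requires only completeness. Weak solutions are defined in Section \ref{Sec blowup}.

\begin{theorem}\label{Thm blowup}
Let $p>1$ and suppose that \eqref{heat} is not globally solvable. Let $u_0,u_1\in L^1(M)$ be nonnegative, compactly supported and not both zero. Then \eqref{DW} has no global weak solution.
\end{theorem}

We say that \emph{small data global existence} holds if, for every $R$, all sufficiently small data in $H^1\times L^2$ supported in $B(o,R)$ have a global solution as in Theorem \ref{Thm existence}.

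\begin{corollary}\label{Cor exponent}
Assume (A1)--(A3) and $1<p\le\pGN(\nu)$.
\begin{itemize}
\item[(i)] If \HL{} holds for every $\Lambda>0$, then small data global existence holds for \eqref{DW} if and only if \eqref{heat} is globally solvable. It holds for $p>1+1/\alpha$ and fails for $p<1+1/\alpha$, where
\[
\alpha\doteq\liminf_{t\to\infty}\frac{-\log\sup_{x\in M}h_t(o,x)}{\log t}\in[0,\infty].
\]
\item[(ii)] Without any assumption on $\Lambda$, there is $b_0=b_0(M,p)$ such that the conclusions of (i) hold for $u_{tt}-\Delta u+bu_t=|u|^p$ whenever $b\ge b_0$.
\end{itemize}
\end{corollary}

\begin{corollary}\label{Cor volume}
Assume (A1). Assume also that $|B(x,2r)|\lesssim|B(x,r)|$ and the inequality in (A2) hold uniformly for all $r>0$.
\begin{itemize}
\item[(i)] If $\int_1^\infty\Vol(r)^{1-p}r\dd r<\infty$ and $1<p\le\pGN(\nu)$, then small data global existence holds.
\item[(ii)] If $p>1$ and this integral diverges, then \eqref{DW} has no global weak solution for compactly supported $u_0,u_1\in L^1(M)$ with $\int_M(u_0+u_1)\dd\mu>0$.
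\end{itemize}
\end{corollary}

\begin{remark}
Corollary \ref{Cor volume} applies to every complete non-compact manifold with nonnegative Ricci curvature. It also applies to every left-invariant sub-Laplacian on a connected non-compact Lie group of polynomial growth \cite{SC}. If $\Vol(r)\approx r^D$ for $r\ge1$, the threshold is $1+2/D$, and it belongs to the blow-up range. For the Heisenberg group this is the exponent found in \cite{GP}.
\end{remark}

\begin{remark}
Corollary \ref{Cor exponent} (i) applies whenever (A3) holds and the Ricci curvature is nonnegative outside a compact set (Lemma \ref{Lem chain}). Consider, for example, a $3$-manifold with one Euclidean end and one cylindrical end $\mathbb{R}_+\times\mathbb{S}^2$. There $\sup_xh_t(o,x)\approx t^{-1}$ for large $t$ \cite{GS}, so the critical exponent is $2$. The volume growth would suggest $5/3$, and the uniform decay $\sup_{x,y}h_t(x,y)\approx t^{-1/2}$ would suggest $3$.
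\end{remark}

The smallness of $\Lambda$ cannot be dropped from Theorem \ref{Thm existence}.

\begin{theorem}\label{Thm example}
Let $1<p_0\le4/3$. There are a complete surface $M$, with bounded curvature and $\inf_x|B(x,1)|>0$, and an open interval $I\ni p_0$ such that for every $p\in I$:
\begin{itemize}
\item[(i)] equation \eqref{heat} is globally solvable;
\item[(ii)] problem \eqref{DW} has no global weak solution for any data as in Theorem \ref{Thm blowup}.
\end{itemize}
\end{theorem}

\begin{remark}
This surface satisfies (A1)--(A3) for every $\nu>2$. By Corollary \ref{Cor exponent} (ii), small data global existence for $p\in I$ therefore depends on the size of the damping coefficient.
\end{remark}

\begin{remark}
The bound $p\le\pGN(\nu)$ is the usual restriction for energy solutions \cite{TY,IT,GP}. We make no existence claim for larger powers. The constant $\Lambda_0$ is not optimized.
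\end{remark}

Section \ref{Sec overview} describes the strategy and introduces the weights. Section \ref{Sec energy} contains the weighted energy estimate, Section \ref{Sec majorant} constructs a majorant for the solution, and Section \ref{Sec linear} treats the linear problem. Theorems \ref{Thm existence} and \ref{Thm blowup} are proved in Sections \ref{Sec existence} and \ref{Sec blowup}, the corollaries in Section \ref{Sec corollaries}, and Theorem \ref{Thm example} in Section \ref{Sec example}.

\section{Overview of the approach}\label{Sec overview}

Let $K_t(\zeta)$ solve $K''+K'+\zeta K=0$ with $K(0)=0$ and $K'(0)=1$, and put $K_t\doteq K_t(L)$. A solution of \eqref{DW} is a fixed point of
\begin{align}\label{Duhamel}
\mathcal{N}u(t)\doteq u^{\mathrm{lin}}(t)+\int_0^tK_{t-s}|u(s)|^p\dd s,
\end{align}
where $u^{\mathrm{lin}}$ solves the homogeneous problem with data $(u_0,u_1)$.

We will compare $u$ locally with a time average $V$ of a positive solution of the linear heat equation. If $K_t$ were equal to $P_t$, positivity would close the argument. The operator $K_t-P_t$ gains a factor $t^{-1}$ on $L^2$, but it is not dominated by the heat kernel. We will show that most of this gain survives locally, at the price of replacing $V$ by a power of $V$ slightly smaller than one. The condition $p>1$ compensates for this loss.

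To localize $K_t$ we use weights of the form
\begin{align}\label{psi}
\psi=\frac\theta2\log\frac\Psi\Phi,\qquad0<\theta<1 .
\end{align}
The function $\Phi$ will follow the source, and $\Psi$ will be concentrated near the point of observation. The next lemma replaces the differential inequalities for the weight in \cite{GP}.

\begin{lemma}\label{Lem Hardy}
Let $\lambda>0$, and let $\Phi,\Psi$ be smooth and positive with $(L+\lambda)\Phi\ge0$ and $(L+\lambda)\Psi\ge0$. Then the function \eqref{psi} satisfies
\begin{align}\label{Hardy}
\|f\nabla\psi\|^2\le\theta^2\big(\|\nabla f\|^2+\lambda\|f\|^2\big)\qquad\text{for all }f\in H^1 .
\end{align}
\end{lemma}

\begin{proof}
Let $\Theta=\sqrt{\Phi\Psi}$. The chain rule gives
\[
\frac{L\Theta}{\Theta}=\frac{L\Phi}{2\Phi}+\frac{L\Psi}{2\Psi}+\frac14\Big|\nabla\log\frac\Psi\Phi\Big|^2\ge-\lambda+\theta^{-2}|\nabla\psi|^2 .
\]
For $f\in\mathcal{C}_0^\infty(M)$ we have $\|\nabla f\|^2-\int_M\Theta^{-1}(L\Theta)|f|^2\dd\mu=\|\Theta\nabla(f/\Theta)\|^2\ge0$. The general case follows by density and Fatou's lemma.
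\end{proof}

We also need the weighted energy identity. Let $\phi=\phi(x)$ be bounded and Lipschitz, and let $u$ be a real finite energy solution of $u_{tt}+Lu+u_t=0$. Set
\[
\mathcal{E}_\phi[u](t)\doteq\int_M\e^{2\phi}\Big(\big(u_t+\tfrac12u\big)^2+\tfrac14u^2+|\nabla u|^2\Big)\dd\mu .
\]
Multiplying the equation by $\e^{2\phi}(2u_t+u)$ gives
\begin{align}\label{identity}
\frac{\mathrm{d}}{\mathrm{d}t}\mathcal{E}_\phi[u]=-\int_M\e^{2\phi}\Big(u_t^2+|\nabla u|^2+2(2u_t+u)\nabla\phi\cdot\nabla u\Big)\dd\mu .
\end{align}
As usual, this is first obtained for regular data and then extended by density.

\section{Weighted energy estimates}\label{Sec energy}

\begin{proposition}\label{Prop weighted}
Let $0<\theta<1$, $0<\lambda\le1$, $B\ge0$ and $\kappa\doteq(1-\theta^2)/32$. Let $\psi$ be smooth and satisfy \eqref{Hardy} together with
\begin{align}\label{coarse}
|\psi(x)-\psi(y)|\le B+\kappa\,d(x,y)\qquad(x,y\in M).
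\end{align}
Then, for real $g\in L^2$ and $t\ge0$,
\[
\|\e^\psi K_tg\|+\|\e^\psi\nabla K_tg\|\le C(\theta,B)\,\lambda^{-1}\e^{\lambda t}\,\|\e^\psi g\| .
\]
\end{proposition}

\begin{proof}
Truncating $\psi$ from above and below preserves \eqref{Hardy} and \eqref{coarse}. By Fatou's lemma and dominated convergence, we may therefore assume that $\psi$ is bounded. The function
\[
\tilde\psi(x)\doteq\inf_{y\in M}\big(\psi(y)+\kappa\,d(x,y)\big)
\]
satisfies $|\nabla\tilde\psi|\le\kappa$ and $\psi-B\le\tilde\psi\le\psi$. Thus $\psi$ and $\tilde\psi$ define equivalent weighted norms. Multiplication by $\e^{\pm\tilde\psi}$ preserves $H^1$, and so does multiplication by $\e^{\pm\psi}$, by \eqref{Hardy}.

The Laplace transform of $K_tg$ at $z=\lambda+i\xi$ is $w=(z^2+z+L)^{-1}g$. For $\phi\in\{\psi,\tilde\psi\}$ put $f=\e^\phi w$ and $G=\|\e^\phi g\|$. Testing the equation for $w$ with $\e^{2\phi}\bar w$ gives
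\[
\|\nabla f\|^2-\|f\nabla\phi\|^2+2i\operatorname{Im}\int_M\bar f\,\nabla f\cdot\nabla\phi\dd\mu+(z^2+z)\|f\|^2=\int_M\e^\phi g\bar f\dd\mu .
\]
The real and imaginary parts yield
\begin{align}
\|\nabla f\|^2+\lambda\|f\|^2&\le\|f\nabla\phi\|^2+\xi^2\|f\|^2+G\|f\|,\label{real}\\
|\xi|\,\|f\|^2&\le2\|\nabla f\|\,\|f\nabla\phi\|+G\|f\|.\label{imag}
\end{align}

For $|\xi|\le8\kappa$ we take $\phi=\psi$ and set $D=\|\nabla f\|^2+\lambda\|f\|^2$. By \eqref{Hardy}, \eqref{real} and \eqref{imag},
\[
(1-\theta^2)D\le\xi^2\|f\|^2+G\|f\|\le2|\xi|D+2G\|f\| .
\]
Since $2|\xi|\le(1-\theta^2)/2$, we obtain $\lambda\|f\|\lesssim G$.

For $|\xi|\ge8\kappa$ we take $\phi=\tilde\psi$. Now \eqref{real} gives $\|\nabla f\|^2\le2\xi^2\|f\|^2+G\|f\|$, and \eqref{imag} gives
\[
|\xi|\,\|f\|^2\le\frac{\|\nabla f\|^2}{8|\xi|}+8\kappa^2|\xi|\,\|f\|^2+G\|f\|\le\frac{|\xi|}{2}\|f\|^2+\Big(1+\frac1{8|\xi|}\Big)G\|f\| .
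\]
Hence $|\xi|\,\|f\|\lesssim G$. Combining the two ranges with Plancherel's theorem, we get
\begin{align}\label{Plancherel}
\int_0^\infty\e^{-2\lambda t}\|\e^\psi K_tg\|^2\dd t\lesssim\lambda^{-2}\|\e^\psi g\|^2 .
\end{align}

Finally, apply \eqref{identity} with $\phi=\tilde\psi$ and $u=K_tg$. Since $\kappa\le1/32$, the derivative of $\mathcal{E}_{\tilde\psi}[u]$ is at most $\|\e^{\tilde\psi}u\|^2$. Also $\mathcal{E}_{\tilde\psi}[u](0)=\|\e^{\tilde\psi}g\|^2$. So \eqref{Plancherel} gives $\mathcal{E}_{\tilde\psi}[u](t)\lesssim\lambda^{-2}\e^{2\lambda t}\|\e^\psi g\|^2$, which is the claim.
\end{proof}

\section{A majorant from the heat equation}\label{Sec majorant}

\begin{lemma}\label{Lem criterion}
Equation \eqref{heat} is globally solvable if and only if there are a nonnegative $f\in\mathcal{C}_0^\infty(M)\setminus\{0\}$ and $C_0>0$ such that
\begin{align}\label{criterion}
\int_0^tP_{t-s}(P_sf)^p\dd s\le C_0P_tf\qquad(t>0).
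\end{align}
In this case $(P_tf)^{p-1}\le C_0/t$.
\end{lemma}

\begin{proof}
If \eqref{criterion} holds, then $v=2\epsilon P_tf$ satisfies \eqref{super} with datum $\epsilon f$ for small $\epsilon$. By Jensen's inequality, the left side of \eqref{criterion} is at least $t(P_tf)^p$. This gives the last assertion.

Conversely, assume \eqref{super}. Let $z=P_tf$ and $a=z^{-1}\int_0^tP_{t-s}z(s)^p\dd s$. Both functions are smooth for $t>0$, and $0\le a\le t\|f\|_{L^\infty}^{p-1}$. For smooth convex $\Xi$,
\[
(\partial_t+L)\big(z\,\Xi(a)\big)=\Xi'(a)z^p-z\,\Xi''(a)|\nabla a|^2\le\Xi'(a)z^p .
\]
On bounded time intervals $|z\,\Xi(a)|\lesssim z\in L^2$. The comparison principle in $L^2$, which follows from completeness by the usual cut-off argument, gives
\[
z\,\Xi(a)\le\Xi(0)z+\int_0^tP_{t-s}\big(\Xi'(a)z^p\big)(s)\dd s .
\]
Define the convex functions $\Xi_0=1$ and $\Xi_{j+1}(r)=1+\int_0^r\Xi_j(r')^p\dd r'$. By induction, \eqref{super} implies $v\ge z\,\Xi_j(a)$ a.e. for every $j$. The $\Xi_j$ are the Picard iterates for $y'=y^p$, $y(0)=1$. Hence $\Xi_j(r)\to\infty$ for $r\ge1/(p-1)$. Since $v$ is finite a.e. and $a$ is continuous, $a\le1/(p-1)$ everywhere.
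\end{proof}

Until the end of Section \ref{Sec existence} we work under the hypotheses of Theorem \ref{Thm existence}, and we fix $f$ as in \eqref{criterion}. Let $z(t)=P_{t+1}f$ for $t\ge0$, and $z(t)=0$ for $t<0$. With $m\doteq2+\frac1{p-1}$, define
\[
V(t,x)\doteq\int_{\mathbb{R}}\varrho(r)\,z(t+r,x)\dd r,\qquad
\varrho(r)\doteq\begin{cases}(1+r)^{-9/8},&r\ge0,\\(1+|r|)^{-m},&r<0.\end{cases}
\]
This function is positive and continuous. The heavy tails of $\varrho$ allow us to shift it in time.

\begin{lemma}\label{Lem V}
For $t,s,\tau\ge0$ and $d(x,y)\le2$,
\begin{gather}
V(t)^{p-1}\lesssim(1+t)^{-1},\qquad P_\tau V(s)\le V(s+\tau),\qquad\int_0^tP_{t-s}V(s)^p\dd s\lesssim V(t),\label{V1}\\
V(s)\le(1+|s-t|)^mV(t),\qquad\frac1\tau\int_0^\tau V(t+r)\dd r\lesssim\tau^{1/8}V(t)\quad(\tau\ge1),\label{V2}\\
V(t,x)\approx V(t,y),\qquad\|V(t)\|\lesssim1,\qquad V(t,x)\lesssim\omega(x).\label{V3}
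\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{Lem criterion} gives $z(t)\lesssim(1+|t|)^{-1/(p-1)}$. Splitting the integral defining $V$ at $r=-t/2$ proves the first bound in \eqref{V1}. For every $r\in\mathbb{R}$ we have
\[
P_\tau z(s+r)\le z(s+\tau+r),\qquad\int_0^tP_{t-s}z(s+r)^p\dd s\le C_0z(t+r).
\]
Integration against $\varrho$, with Jensen's inequality in the second case, proves the rest of \eqref{V1}.

For \eqref{V2} it suffices to check that
\[
\varrho(r-r')\le(1+|r'|)^m\varrho(r),\qquad\frac1\tau\int_0^\tau\varrho(r-r')\dd r'\lesssim\tau^{1/8}\varrho(r).
\]
The first is Peetre's inequality when $r$ and $r-r'$ have the same sign. Otherwise it follows from $|r|\le|r'|$. In the second, the integrand is $\lesssim\varrho(r)$ if $r\le0$ or $r\ge2\tau$. If $0\le r\le2\tau$, the left side is $\lesssim\tau^{-1}\lesssim\tau^{1/8}\varrho(r)$.

By \eqref{Harnack} and \eqref{V2}, $V(t,x)\lesssim V(t+1,y)\lesssim V(t,y)$. Next, $\|V(t)\|\le\|\varrho\|_{L^1}\|f\|$. Finally, $V(t,x)\lesssim[V(t)]_2(x)\le\omega(x)\|V(t)\|$.
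\end{proof}

\section{Estimates for the linear problem}\label{Sec linear}

We begin with an unweighted expansion of arbitrary order.

\begin{lemma}\label{Lem expansion}
There are polynomials $q_j$ such that, for every $N\ge2$ and $\tau\ge1$,
\[
K_\tau=P_\tau+H_\tau+R_\tau,\qquad H_\tau\doteq\sum_{j=1}^{N-1}\tau^{-j}q_j(\tau L)P_\tau,\qquad\|R_\tau g\|_{H^1}\le C_N\tau^{-N}\|g\| .
\]
\end{lemma}

\begin{proof}
By the spectral theorem, it suffices to bound $(1+\zeta)^{1/2}$ times the symbol of $R_\tau$ for $\zeta\ge0$. Away from $\zeta=1/4$,
\[
K_\tau(\zeta)=\frac{\e^{\tau\lambda_+}-\e^{\tau\lambda_-}}{\sqrt{1-4\zeta}},\qquad\lambda_\pm=\frac{-1\pm\sqrt{1-4\zeta}}2 .
\]
For $\zeta\ge1/8$, the symbols of $K_\tau$, $P_\tau$ and $H_\tau$ are all $O((1+\zeta)^{-1/2}\e^{-c\tau})$ for some $c>0$.

For $0\le\zeta\le1/8$, the term containing $\lambda_-$ is $O(\e^{-\tau/2})$. Moreover $\lambda_+=-\zeta-\zeta\eta(\zeta)$, where $\eta=\lambda_+^2/\zeta$ is smooth and nonnegative, with $\eta(0)=0$. The other term therefore equals $\e^{-\tau\zeta}a(\zeta,\tau\zeta)$, where $a(\zeta,y)=(1-4\zeta)^{-1/2}\e^{-y\eta(\zeta)}$.

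We have $a(0,y)=1$, each $\partial_\zeta^ja(0,y)$ is a polynomial, and $|\partial_\zeta^Na|\lesssim(1+y)^N$ for $y\ge0$. Taylor's formula in $\zeta$ gives the expansion with $q_j(y)=y^j\partial_\zeta^ja(0,y)/j!$. The remainder is $O(\zeta^N(1+\tau\zeta)^N\e^{-\tau\zeta})=O(\tau^{-N})$.
\end{proof}

Fix $\theta\in(0,1)$ by
\begin{align}\label{theta}
1-\theta^2=\frac{p-1}{4p(1+n_0)} .
\end{align}
Then the constant in Proposition \ref{Prop weighted} is $\kappa=2\Lambda_0$. Put $\widetilde P_\tau=P_\tau$ for $\tau\ge1$, and $\widetilde P_\tau=0$ for $\tau<1$.

\begin{proposition}\label{Prop linear}
Let $s,\tau\ge0$ and $t=s+\tau$. If $[g]_2\le V(s)$ on $M$, then for all $x\in M$
\[
\big[(K_\tau-\widetilde P_\tau)g\big]_{2p}(x)\lesssim(1+\tau)^{-7/8}\,V(t,x)^{\theta^2}\omega(x)^{1-\theta^2}.
\]
\end{proposition}

\begin{proof}
Fix $x$ and write $Z_\beta=V(t,x)^\beta\omega(x)^{1-\beta}$. By \eqref{V3}, $Z_1\lesssim Z_\theta\lesssim Z_{\theta^2}$. By \eqref{average}, $\|g\|\lesssim1$.

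\emph{Step 1: a rough bound for $K_\tau$.} Let $\lambda=\Lambda_0/(A(1+\tau))$, and define
\[
\Phi\doteq\int_0^\infty\e^{-\lambda r}P_{1+r}V(s)\dd r,\qquad\Psi\doteq\int_0^\infty\e^{-\lambda r}h_{1+r}(x,\cdot)\dd r .
\]
These functions are smooth and positive. They satisfy $(L+\lambda)\Phi=P_1V(s)$ and $(L+\lambda)\Psi=h_1(x,\cdot)$, so Lemma \ref{Lem Hardy} applies.

Using \HL{} and shifting the variable $r$, we get
\[
\Phi(y)\le A\,\e^{\Lambda_0d(y,y')+\lambda A(1+d(y,y'))}\Phi(y')\le A\,\e^{\Lambda_0}\e^{2\Lambda_0d(y,y')}\Phi(y'),
\]
and the same inequality holds for $\Psi$. Hence the weight \eqref{psi} satisfies \eqref{coarse} with $B=\Lambda_0+\log A$. From \eqref{diag} and Lemma \ref{Lem V} we also obtain
\begin{align}\label{PhiPsi}
V(s)\lesssim\Phi\lesssim(1+\tau)^{m+1}V(t),\qquad\Psi\gtrsim\omega(x)^2\ \text{ on }B(x,2).
\end{align}
Moreover, $\int_MV(s)\Psi\dd\mu=\Phi(x)$ by definition. Therefore \eqref{average}, \eqref{PhiPsi} and H\"older's inequality give
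\[
\|\e^\psi g\|^2\lesssim\int_MV(s)^2\Big(\frac\Psi\Phi\Big)^\theta\dd\mu\lesssim\int_M\big(V(s)\Psi\big)^\theta V(s)^{2(1-\theta)}\dd\mu\lesssim\Phi(x)^\theta .
\]
On $B(x,2)$ we have $\e^{2\psi}\gtrsim\omega(x)^{2\theta}\Phi(x)^{-\theta}$. Since $\lambda\tau\le1$, Proposition \ref{Prop weighted} and \eqref{Sobolev} yield
\begin{align}\label{rough}
[K_\tau g]_{2p}(x)\lesssim(1+\tau)\,\omega(x)^{1-\theta}\Phi(x)^\theta\lesssim(1+\tau)^{m+2}Z_\theta .
\end{align}
This proves the proposition for $\tau<1$. From now on $\tau\ge1$. We apply Lemma \ref{Lem expansion} with a fixed $N\ge(m+3)/(1-\theta)$.

\emph{Step 2: the parabolic terms.} Let $y\in B(x,1)$ and $\varphi(r)=P_rg(y)$. By \eqref{heat average} and Lemma \ref{Lem V}, $|\varphi(r)|\lesssim V(s+r,x)$ for $r\ge1$. Thus
\begin{align}\label{A bound}
|P_\tau g(y)|\lesssim Z_1,\qquad\mathcal{A}\doteq\frac1\tau\int_\tau^{2\tau}|\varphi(r)|\dd r\lesssim\tau^{1/8}V(t,x).
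\end{align}
For $r\in[\tau,2\tau]$ and any $J\ge0$, the spectral theorem and \eqref{diag} give
\[
|\varphi^{(J)}(r)|\le\|h_{1/2}(y,\cdot)\|\,\|L^JP_{r-1/2}g\|\le C_J\tau^{-J}\omega(x).
\]
Fix $j\ge0$, and choose $J$ with $(j+1)/(J+1)\le1-\theta$. Let $\mathcal{B}=\max\{C_0',C_J\}\,\omega(x)$, where $C_0'$ is the constant in the last estimate for $J=0$. Then $\mathcal{A}\le\mathcal{B}$. Taylor's formula on $[\tau,\tau+\epsilon\tau]$ and the equivalence of norms on polynomials of degree less than $J$ show that
\[
\tau^j|\varphi^{(j)}(\tau)|\lesssim\epsilon^{-j-1}\mathcal{A}+\epsilon^{J-j}\mathcal{B}\qquad(0<\epsilon\le1).
\]
Taking $\epsilon^{J+1}=\mathcal{A}/\mathcal{B}$, or letting $\epsilon\to0$ if $\mathcal{A}=0$, we find
\[
|(\tau L)^jP_\tau g(y)|\lesssim\mathcal{A}^\theta\mathcal{B}^{1-\theta}\lesssim\tau^{1/8}Z_\theta .
\]
Only finitely many $j$ occur in $H_\tau$. Consequently,
\begin{align}\label{H bound}
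[H_\tau g]_{2p}(x)\lesssim\tau^{-7/8}Z_\theta .
\end{align}

\emph{Step 3: the remainder.} By \eqref{rough}, \eqref{A bound} and \eqref{H bound}, we have $[R_\tau g]_{2p}(x)\lesssim\tau^{m+2}Z_\theta$. By Lemma \ref{Lem expansion} and \eqref{Sobolev}, we also have $[R_\tau g]_{2p}(x)\lesssim\tau^{-N}\omega(x)$. Raise these bounds to the powers $\theta$ and $1-\theta$ and multiply them:
\[
[R_\tau g]_{2p}(x)\lesssim\tau^{(m+2)\theta-N(1-\theta)}Z_{\theta^2}\le\tau^{-1}Z_{\theta^2}.
\]
Together with \eqref{H bound}, this completes the proof.
\end{proof}

\section{Global existence of small data solutions: proof of Theorem \ref{Thm existence}}\label{Sec existence}

Define
\[
U\doteq V+(1+t)^{-1/2}V^{\theta^2},\qquad W\doteq V^p+(1+t)^{-2}V .
\]
Let $a=p(1-\theta^2)/(p-1)$. By \eqref{theta}, $0<a\le1/4$, so Young's inequality gives
\[
(1+t)^{-p/2}V^{p\theta^2}=(V^p)^{1-a}\big((1+t)^{-p/(2a)}V\big)^a\le W .
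\]
Together with \eqref{V1}, this yields
\begin{align}\label{UW}
U^p\lesssim W\lesssim(1+t)^{-1}V,\qquad U\lesssim(1+t)^{-\frac1{p-1}} .
\end{align}

\begin{lemma}\label{Lem Duhamel}
Let $F\in\mathcal{C}([0,\infty),L^2)$ be supported in $\mathcal{K}_R$, with $[F(t)]_2\le W(t)$ for all $t\ge0$. Then $w(t)=\int_0^tK_{t-s}F(s)\dd s$ is supported in $\mathcal{K}_R$ and satisfies $[w(t)]_{2p}\le C_R\,U(t)$.
\end{lemma}

\begin{proof}
The support property is finite propagation speed. It remains to estimate $[w(t)]_{2p}(x)$ for $d(o,x)\le t+R+1$. By \eqref{heat average} and Lemma \ref{Lem V},
\[
\int_0^t|\widetilde P_{t-s}F(s)|\dd s\lesssim\int_0^tP_{t+1-s}\big(V(s)^p+(1+s)^{-2}V(s)\big)\dd s\lesssim V(t+1)\lesssim V(t).
\]
By \eqref{V3}, the same bound holds for the local $L^{2p}$ average.

Next, (A3) and \eqref{theta} give $\omega(x)^{1-\theta^2}\lesssim(1+t)^{1/8}$. So \eqref{UW} and Proposition \ref{Prop linear} imply
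\begin{align*}
\int_0^t\big[(K_{t-s}-\widetilde P_{t-s})F(s)\big]_{2p}(x)\dd s
&\lesssim(1+t)^{1/8}V(t,x)^{\theta^2}\int_0^t\frac{\mathrm{d}s}{(1+t-s)^{7/8}(1+s)}\\
&\lesssim(1+t)^{-1/2}V(t,x)^{\theta^2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm existence}]
Let $X$ be the Banach space of functions $u\in\mathcal{C}([0,\infty),L^{2p})$ supported in $\mathcal{K}_R$ for which
\[
\|u\|_X\doteq\sup_{t\ge0,\,x\in M}\frac{[u(t)]_{2p}(x)}{U(t,x)}<\infty .
\]
By \eqref{Sobolev}, the $H^1$ norm controls the $L^{2p}$ norm of functions supported in a fixed ball. Hence the Duhamel integrals below belong to $\mathcal{C}([0,\infty),L^{2p})$.

Choose a smooth $\chi(t)$ that vanishes near $t=0$ and equals one for $t\ge1$. The function $\chi u^{\mathrm{lin}}$ has zero data and solves the linear equation with source
\[
F_0=(\chi''+\chi')u^{\mathrm{lin}}+2\chi'u^{\mathrm{lin}}_t .
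\]
This source has compact support and $\|F_0(t)\|\lesssim\varepsilon$. Since $V$ is positive and continuous, $[F_0(t)]_2\lesssim\varepsilon W(t)$. Lemma \ref{Lem Duhamel} gives $\|\chi u^{\mathrm{lin}}\|_X\lesssim\varepsilon$. The function $(1-\chi)u^{\mathrm{lin}}$ has compact support and satisfies the same bound by \eqref{Sobolev}. Thus $\|u^{\mathrm{lin}}\|_X\le C\varepsilon$.

For $u,\tilde u\in X$, H\"older's inequality and \eqref{UW} give
\[
\big[|u|^p-|\tilde u|^p\big]_2\lesssim\big([u]_{2p}+[\tilde u]_{2p}\big)^{p-1}[u-\tilde u]_{2p}\lesssim\big(\|u\|_X+\|\tilde u\|_X\big)^{p-1}\|u-\tilde u\|_X\,W .
\]
By Lemma \ref{Lem Duhamel}, the operator \eqref{Duhamel} therefore satisfies
\[
\|\mathcal{N}u\|_X\le C\varepsilon+C'\|u\|_X^p,\qquad\|\mathcal{N}u-\mathcal{N}\tilde u\|_X\le C'\big(\|u\|_X+\|\tilde u\|_X\big)^{p-1}\|u-\tilde u\|_X .
\]
For small $\varepsilon$, it is a contraction of the ball of radius $2C\varepsilon$ in $X$.

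The fixed point satisfies $|u|^p\in\mathcal{C}([0,\infty),L^2)$, so it has the stated regularity. The decay estimate follows from \eqref{UW}. Finally, $u\mapsto|u|^p$ is locally Lipschitz from $H^1$ to $L^2$ on functions supported in a fixed ball. Uniqueness then follows from the energy inequality and Gronwall's lemma.
\end{proof}

\section{Blow-up: proof of Theorem \ref{Thm blowup}}\label{Sec blowup}

In this section (A1)--(A3) and \HL{} are not assumed.

\begin{definition}
Let $u_0,u_1\in L^1(M)$ have compact support. A \emph{global weak solution} of \eqref{DW} is a function $u\in L^p_{\mathrm{loc}}([0,\infty)\times M)$, supported in some $\mathcal{K}_R$, such that
\begin{align}\label{weak}
\int_0^\infty\!\!\int_M|u|^p\varphi\dd\mu\dd s+\int_M\big((u_0+u_1)\varphi-u_0\varphi_s\big)\big|_{s=0}\dd\mu=\int_0^\infty\!\!\int_Mu\,(\varphi_{ss}-\varphi_s+L\varphi)\dd\mu\dd s
\end{align}
for every smooth $\varphi(s,x)$ that vanishes for large $s$.
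\end{definition}

The solutions in Theorem \ref{Thm existence} are weak solutions. For $\tau>0$ and $s\ge0$, let
\[
k(\tau,s)\doteq\frac1{\sqrt{4\pi\tau}}\exp\Big(-\frac{(s+1-\tau)^2}{4\tau}\Big).
\]
This kernel vanishes to infinite order as $\tau\to0$, and it satisfies
\[
k_\tau=k_{ss}-k_s,\qquad\int_0^\infty k(\tau,s)\dd s\le1,\qquad\int_0^\infty k(\tau,s)\dd\tau=1 .
\]
Define
\begin{align}\label{source}
g(\tau)\doteq k(\tau,0)(u_0+u_1)-k_s(\tau,0)u_0=k(\tau,0)\Big(u_1+\frac{\tau+1}{2\tau}u_0\Big).
\end{align}
Then $g\in L^1((0,\infty)\times M)$ and $\int_0^\infty g(\tau)\dd\tau=u_0+u_1$.

\begin{proposition}\label{Prop transform}
Let $u$ be a global weak solution. For every $t>0$, the integral $v(t)\doteq\int_0^\infty k(t,s)u(s)\dd s$ converges in $L^1_{\mathrm{loc}}(M)$, and
\begin{align}\label{transform}
v(t)\ge\int_0^tP_{t-\tau}\big(g(\tau)+|v(\tau)|^p\big)\dd\tau\qquad\text{a.e. in }M .
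\end{align}
\end{proposition}

\begin{proof}
Take $\varphi=\zeta(s-T,x)^{2p'}$ in \eqref{weak}, where $\zeta$ is a fixed compactly supported cut-off function and $T$ is large. Since $|\varphi_{ss}-\varphi_s+L\varphi|\lesssim\varphi^{1/p}$, Young's inequality shows that $\int_T^{T+1}\int_E|u|^p\dd\mu\dd s$ is bounded in $T$ for each compact $E\subset M$. This proves the convergence.

Fix $t>0$ and a nonnegative $\phi\in\mathcal{C}_0^\infty(M)$. The smooth function
\[
\Gamma(s,x)\doteq\int_0^tk(\tau,s)\,P_{t-\tau}\phi(x)\dd\tau\ge0
\]
satisfies
\[
\Gamma_{ss}-\Gamma_s+L\Gamma=\int_0^t\partial_\tau\big(k\,P_{t-\tau}\phi\big)\dd\tau=k(t,s)\phi .
\]
Let $\chi_S(s)=\chi(s-S)^{2p'}$, where $\chi$ decreases smoothly from $1$ to $0$ on $[0,1]$. We use $\varphi=\chi_S\Gamma$ in \eqref{weak}. The terms containing derivatives of $\chi_S$ are supported in $S\le s\le S+1$.

We have $|\chi_S'|+|\chi_S''|\lesssim\chi_S^{1/p}$ and $|k_s|\le(1+\frac{s+1}\tau)k$. Young's inequality therefore gives
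\[
|u|\,\big|\chi_S''\Gamma+\chi_S'(2\Gamma_s-\Gamma)\big|\le|u|^p\chi_S\Gamma+C\int_0^t\Big(1+\frac{s+1}\tau\Big)^{p'}k\,P_{t-\tau}\phi\dd\tau .
\]
The first term on the right cancels the corresponding part of the left side of \eqref{weak}. The integral of the second over $[S,S+1]\times M$ tends to zero as $S\to\infty$, because $\|P_{t-\tau}\phi\|_{L^1}\le\|\phi\|_{L^1}$ and $k$ is Gaussian in $s$. In the limit we obtain
\[
\int_0^t\!\int_M\Big(g(\tau)+\int_0^\infty k(\tau,s)|u(s)|^p\dd s\Big)P_{t-\tau}\phi\dd\mu\dd\tau\le\int_Mv(t)\phi\dd\mu .
\]
By Jensen's inequality, the inner integral is at least $|v(\tau)|^p$. Since $\phi$ is arbitrary, \eqref{transform} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm blowup}]
Suppose that a global weak solution exists. By \eqref{source}, $g(\tau)$ is nonnegative and not identically zero, so $v\ge0$. The function $\int_0^{1/2}P_{1-\tau}g(\tau)\dd\tau$ is positive and lower semicontinuous. It therefore dominates some nonnegative $f\in\mathcal{C}_0^\infty(M)\setminus\{0\}$. By \eqref{transform}, the function $v(1+t)$ satisfies \eqref{super}. This contradicts the hypothesis.
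\end{proof}

\section{The critical exponent: proof of Corollaries \ref{Cor exponent} and \ref{Cor volume}}\label{Sec corollaries}

\begin{lemma}\label{Lem chain}
Assume (A1) and (A2). Suppose there is $C_H\ge1$ such that, for every integer $r\ge1$ and all $x$ outside a compact set $E_r$,
\begin{align}\label{large Harnack}
h_t(x,\cdot)\le C_H\,h_{t+r^2}(y,\cdot)\qquad\text{whenever }t\ge r^2,\ d(x,y)\le r .
\end{align}
Then \HL{} holds for every $\Lambda>0$.
\end{lemma}

\begin{proof}
Choose $r$ with $\log C_H\le\Lambda r$. First apply \eqref{Harnack} $r^2$ times at the point $x$, so that the time exceeds $r^2$. Then divide a minimizing geodesic from $x$ to $y$ into arcs of length $r$ and one shorter arc.

By \eqref{large Harnack}, an arc starting outside $E_r$ costs a factor $C_H$ and a time $r^2$. At most $1+\operatorname{diam}(E_r)/r$ arcs start in $E_r$, and each of these can be crossed by $r$ applications of \eqref{Harnack}. The total factor is at most $C(r)\e^{\Lambda d(x,y)}$, and the total time is at most $C(r)(1+d(x,y))$.
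\end{proof}

Condition \eqref{large Harnack} holds when the Ricci curvature is nonnegative outside a compact set, by the local Li-Yau inequality \cite{LY}. It also holds, with $E_r=\emptyset$, under the hypotheses of Corollary \ref{Cor volume} \cite{Stu,SC}.

\begin{proof}[Proof of Corollary \ref{Cor exponent}]
The equivalence in (i) follows from Theorems \ref{Thm existence} and \ref{Thm blowup}. For each nonnegative $f\in\mathcal{C}_0^\infty(M)\setminus\{0\}$, iteration of \eqref{Harnack} gives an integer $j$ such that
\[
h_t(o,\cdot)\lesssim P_{t+j}f\lesssim h_{t+2j}(o,\cdot)\qquad(t\ge1).
\]
If $(p-1)\alpha>1$, then $C_0\doteq\int_0^\infty\|P_sf\|_{L^\infty}^{p-1}\dd s$ is finite, and \eqref{criterion} holds with this constant. Conversely, \eqref{criterion} implies $\|P_tf\|_{L^\infty}\lesssim t^{-1/(p-1)}$, and hence $(p-1)\alpha\ge1$.

For (ii), the substitution $u(t)=b^{2/(p-1)}\tilde u(bt)$ leads to \eqref{DW} for the operator $b^{-2}\Delta$. Its distance is $b\,d$ and its heat kernel is $h_{t/b^2}$. This change preserves (A1)--(A3), the numbers $\nu$, $n_0$ and $\alpha$, and the global solvability of \eqref{heat}. The original manifold satisfies \HL{} for some $\Lambda$. By \eqref{Harnack} with $t_0=b^{-2}$, the rescaled one satisfies $(\mathrm{H}_{\Lambda/b})$. It suffices to take $b_0=\Lambda/\Lambda_0$.
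\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor volume}]
Global doubling implies (A3), and Lemma \ref{Lem chain} gives \HL{} for every $\Lambda$. We also use two consequences of the scale-invariant parabolic Harnack inequality \cite{Stu,SC}. First, bounded solutions of the heat equation satisfy a scale-invariant H\"older estimate. Second, $h_t(x,y)\lesssim|B(y,\sqrt t)|^{-1}$, with a matching lower bound when $d(x,y)\le\sqrt t$.

In case (i), the upper bound makes $\int_0^\infty\|P_sf\|_{L^\infty}^{p-1}\dd s$ finite. So \eqref{criterion} holds and Theorem \ref{Thm existence} applies.

In case (ii), suppose that a global weak solution exists, and let $B_t=B(o,\sqrt t)$. If $y\in B_t$ and $0<\tau\le t$, then $B_t\cap B(y,\sqrt\tau)$ contains a ball of radius $\sqrt\tau/2$ centered on a geodesic from $y$ to $o$. Hence $P_\tau\mathbf{1}_{B_t}(y)\ge c>0$.

By the H\"older estimate, $P_{t-\tau}\mathbf{1}_{B_t}(y)-P_t\mathbf{1}_{B_t}(o)\to0$ as $t\to\infty$, for fixed $\tau$ and $y$. Dominated convergence gives
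\[
\int_0^t\!\int_Mg(\tau)\,P_{t-\tau}\mathbf{1}_{B_t}\dd\mu\dd\tau=P_t\mathbf{1}_{B_t}(o)\int_M(u_0+u_1)\dd\mu+o(1).
\]
Integrating \eqref{transform} over $B_t$, we find, for large $t$,
\[
\infty>\int_{B_t}v(t)\dd\mu\gtrsim Y(t)\doteq1+\int_0^t\!\int_{B_\tau}|v(\tau)|^p\dd\mu\dd\tau .
\]
H\"older's inequality now gives $Y'(t)\gtrsim\Vol(\sqrt t)^{1-p}\,Y(t)^p$ a.e. Since $Y^{1-p}$ is bounded, we conclude that $\int_1^\infty\Vol(\sqrt t)^{1-p}\dd t<\infty$. This is a contradiction.
\end{proof}

\section{A counterexample: proof of Theorem \ref{Thm example}}\label{Sec example}

Our surface alternates between rapidly expanding regions and long cylinders. Across an expanding region, the amplitude of a wave front decreases much more slowly than the temperature does. The nonlinearity converts this front into a positive source, which causes blow-up in one of the cylinders.

\begin{proof}[Proof of Theorem \ref{Thm example}]
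Since $p_0^2+3p_0<6$, we can choose $\gamma>0$ and then a large $\rho\ge1$ such that
\begin{align}\label{gamma}
\Big(1+\frac2\rho\Big)\frac{p(p-1)}{3-p}<\gamma<\frac{2(p-1)}{p+1}
\end{align}
for all $p$ in an open interval $I$ with $p_0\in I\subset(1,2)$.

\emph{The surface.} Let $M=\mathbb{R}\times\mathbb{S}^1$ with metric $\mathrm{d}x^2+w(x)^4\mathrm{d}\vartheta^2$, and let $o=(0,0)$. The function $w$ is even, with $w(0)=1$ and $w'/w=\rho\beta$ on $[0,\infty)$. Here $\beta$ is smooth, $0\le\beta\le1$ and $|\beta'|\le2$. It vanishes on $[0,1]$ and on intervals $[a_j,a_j+\ell_j]$, and it equals one at distance at least one from these sets. The intervals are defined recursively by
\[
a_1=8,\qquad w_j\doteq w(a_j),\qquad\ell_j=w_j^\gamma,\qquad a_{j+1}=4(a_j+\ell_j).
\]
This gives
\begin{align}\label{wj}
w_j\ge\e^{\rho a_j/2},\qquad a_j=o(\ell_j),\qquad\sum_jw_j^{-\epsilon}<\infty\quad\text{for every }\epsilon>0 .
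\end{align}
The curvature $-(w^2)''/w^2$ is bounded. Since $w\ge1$ and $|w'/w|\le\rho$, the areas of unit balls are bounded below. We have $\mathrm{d}\mu=w^2\dd x\dd\vartheta$, and $\Delta\phi=w^{-2}(w^2\phi')'$ for functions of $x$.

\emph{Proof of (i).} Let $G(x)=\int_{|x|}^\infty w^{-2}\dd y$. We use Minkowski's inequality, the monotonicity of $w$, and its exponential growth between the cylinders. By \eqref{gamma} and \eqref{wj},
\[
\|G\|_{L^p(M)}\lesssim\int_0^\infty y^{1/p}\,w(y)^{-2/p'}\dd y\lesssim1+\sum_j\ell_j^{1+1/p}\,w_j^{-2/p'}<\infty .
\]
In particular $G$ is finite, and it is bounded because $w\ge1$. The function
\[
v(x)=\int_{|x|}^\infty w(y)^{-2}\int_0^yG(r)^pw(r)^2\dd r\dd y
\]
satisfies $0<v\lesssim G$ and $-\Delta v=G^p$. A small multiple of $v$ is therefore a positive stationary supersolution of \eqref{heat}. By the minimality of the heat kernel, it satisfies \eqref{super} for a suitable $f$.

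\emph{Proof of (ii).} Suppose that $u$ is a global weak solution supported in $\mathcal{K}_R$. For large $j$ we will obtain incompatible bounds for
\[
I_j\doteq\int_{a_j-1}^{a_j}\int_M|u|^p\dd\mu\dd s .
\]

Let $\sigma=\rho^2+2\rho$, so that $w''/w\le\sigma$. Let $\phi(x)>0$ be the even solution of $\Delta\phi=(\sigma^2+\sigma)\phi$ with $\phi(0)=1$. Then
\[
(w\phi)''=\big(\sigma^2+\sigma+w''/w\big)w\phi\le(\sigma+1)^2w\phi ,
\]
and hence $\phi\le w^{-1}\e^{(\sigma+1)|x|}$. The function $\e^{-\sigma s}\phi$ is annihilated by $\partial_s^2-\partial_s+L$. Use it in \eqref{weak}, multiplied by a cut-off that decreases from $1$ to $0$ on $[a_j-1,a_j]$. H\"older's inequality gives
\[
0<\int_M\big(u_1+(1+\sigma)u_0\big)\phi\dd\mu\lesssim I_j^{1/p}\Big(\int_0^{a_j+R}w^{2-p'}\e^{p'((\sigma+1)x-\sigma a_j)}\dd x\Big)^{1/p'}.
\]
For large $j$ we have $w=w_j$ on $[a_j,a_j+R]$, and $w(x)\ge w_j\e^{-\rho(a_j-x)}$ on $[0,a_j]$. Since $p'>2$ and $\sigma>\rho$, the last integral is $\lesssim w_j^{2-p'}\e^{p'a_j}$. By \eqref{wj},
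\begin{align}\label{lower}
I_j\gtrsim w_j^{2-p}\,\e^{-pa_j}\ge w_j^{2-p-2p/\rho}.
\end{align}

For the upper bound, let $\chi$ decrease smoothly from $1$ to $0$ on $[1/2,1]$. Use \eqref{weak} with
\[
\varphi=\Big(\chi\Big(\frac s{\ell_j^2}\Big)\,\chi\Big(\frac{|x|-a_j}{\ell_j}\Big)\Big)^{2p'}.
\]
Since $w$ is constant where $\varphi_x\ne0$, we have $|\varphi_{ss}-\varphi_s+L\varphi|\lesssim\ell_j^{-2}\varphi^{1/p}$. The support of $\varphi$ has measure $\lesssim\ell_j^3w_j^2$, and the data term in \eqref{weak} is nonnegative. For large $j$, we have $\varphi=1$ on $\mathcal{K}_R\cap\{s\le a_j\}$. Young's inequality therefore gives
\begin{align}\label{upper}
I_j\lesssim\ell_j^{3-2p'}w_j^2=w_j^{2-\gamma(3-p)/(p-1)}.
\end{align}
By the first inequality in \eqref{gamma}, the bounds \eqref{lower} and \eqref{upper} are incompatible as $j\to\infty$.
\end{proof}

\end{document}
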